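# An elementary proof that isotonic propensity score matching is efficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Qin proved that weighting or matching on the monotone maximum-likelihood estimate of the propensity score attains the semiparametric efficiency bound for a scalar covariate. We give a short proof of this theorem under weaker hypotheses. It uses no empirical process theory and no previous result on isotonic regression. The same idea handles an estimated single index. The printed single-index statement needs amendments, and we prove an amended version.

## 1. The theorem

Let $(X_i,D_i,Y_i(0),Y_i(1))$, $i\le n$, be i.i.d., with $D\in\{0,1\}$ and observed outcome $Y=Y(D)$. Throughout, for some $c>0$,
$$
D\perp (Y(0),Y(1))\mid X,\qquad \mathbb E\,Y(j)^2<\infty\ \ (j=0,1),\qquad p:=\Pr(D=1\mid X)\in[c,1-c].
$$
Write $\mu_j(X)$ and $\sigma_j^2(X)$ for the conditional mean and variance of $Y(j)$. Put $\eta=\mathbb ED$ and $\tau=\mathbb E\{Y(1)-Y(0)\mid D=1\}$. Let $\mathbb P_n$ denote the sample average.

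Given real scores $Z_1,\dots,Z_n$, call $f\in\mathbb R^n$ *monotone* if $Z_i\le Z_k$ implies $f_i\le f_k$. The estimated propensity score $\hat p_i=\hat\pi(Z_i)$ is the monotone vector minimizing $\sum_i(D_i-\hat p_i)^2$. This is the usual least-squares form of the monotone maximum-likelihood estimate [1]. Its level sets are called *blocks*. With $0/0=0$, put
$$
w_i=\frac{D_i}{\hat p_i},\qquad \hat\mu_1=\mathbb P_n\,wY,\qquad \hat\mu_0=\mathbb P_n\frac{(1-D)Y}{1-\hat p}.
$$

The matching estimator $\hat\tau$ averages, over treated units, the outcome minus the control mean $\bar Y_{0B}$ of the unit's block $B$. The level of a block is its treated fraction (Lemma 2 below), so $n\hat\mu_0=\sum_B|B|\bar Y_{0B}$. Hence
$$
\hat\tau=(\mathbb P_nY-\hat\mu_0)/\mathbb P_nD. \tag{1}
$$

For a function $m$ of $X$, define
$$
\varphi(m)=m+\frac Dp(Y-m),\qquad \psi(m)=\frac{D-p}{1-p}(Y-m)-\tau D .
$$

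**Theorem 1.** *Let $X$ be real, $Z_i=X_i$, and $p=\pi(X)$ with $\pi$ nondecreasing. Consider the condition that, for some $L$ and all $x,x'$ in the range of $X$,*
$$
|\mu_j(x)-\mu_j(x')|\le L\,|\pi(x)-\pi(x')|. \tag{L$_j$}
$$

*(a) Under* (L$_1$), *$\hat\mu_1=\mathbb P_n\varphi(\mu_1)+o_p(n^{-1/2})$. Hence $\sqrt n\{\hat\mu_1-\mathbb EY(1)\}\Rightarrow N(0,\sigma_\mu^2)$, where*
$$
\sigma_\mu^2=\operatorname{Var}\mu_1(X)+\mathbb E\{\sigma_1^2(X)/p\}.
$$

*(b) Under* (L$_0$), *$\hat\tau-\tau=\eta^{-1}\mathbb P_n\psi(\mu_0)+o_p(n^{-1/2})$. Hence $\sqrt n(\hat\tau-\tau)\Rightarrow N(0,\sigma_\tau^2)$, where*
$$
\sigma_\tau^2=\frac1{\eta^2}\,\mathbb E\Big[p\{\mu_1(X)-\mu_0(X)-\tau\}^2+p\,\sigma_1^2(X)+\frac{p^2}{1-p}\,\sigma_0^2(X)\Big].
$$

These variances are the semiparametric efficiency bounds of Hahn [4].

Theorem 1 contains Theorems 1 and 2 of Liu and Qin [6] in full. They assume that $\mu_j$ and $\pi^{-1}$ are Lipschitz, the latter through a positive lower bound on $\pi'$, and this gives (L$_j$). We need neither a density for $X$ nor continuity or strict monotonicity of $\pi$.

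### Previous work

Liu and Qin prove their results in a separate supplement. By their account, the proofs "depend critically on the shape-restricted inference and empirical process theory". There are several closely related results.

- Qin et al. [9] study augmented weighting with a monotone single-index propensity score.
- Xu [14] treats isotonic plug-in moment estimators, including inverse weighting.
- Xu and Otsu [15] prove efficiency of matching on an isotonic estimator modified to be uniformly consistent.
- Van der Laan et al. [11, 12] treat isotonic calibration of general propensity estimates. In [12], outcomes are bounded, and boundedness of the fitted weights is an assumption.

The standard method for such functionals goes back to [3, 5]. It uses the identities $\sum_i(D_i-\hat p_i)h(\hat p_i)=0$, imports a convergence rate for $\hat p$, and bounds the remainders with empirical process theory for monotone functions. For monotone densities, another method differentiates the least concave majorant operator [2, 7].

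### What is new

We bound the covariate imbalance by one nonnegative number $A$, and control the outcome noise through the squared error $Q$ of $\hat p$. An exact identity for $A+Q$ then bounds both at once, using only sums over intervals. There is no entropy bound, Donsker theorem, imported rate, uniform consistency or trimming. Beyond elementary inequalities, the proof uses only Hoeffding's inequality, the strong law and the ordinary central limit theorem.

Several ingredients have precedents. Inequality (2) below is classical [1]. Nickl [8] and Söhl [10] use one-sided optimality conditions in a similar way for density estimators. We apply them block by block, which lets us divide by $\hat p$. Decomposing a monotone function into level sets is standard, and the rate for $Q$ is known, even without our logarithm [16].

Section 2 is the whole proof of Theorem 1. Sections 3 and 4 concern the single-index extension.

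## 2. Proof of Theorem 1

**Lemma 2.** *For every block $B$, with level $b$, and every monotone $f$,*
$$
\sum_{i\in B}(b-D_i)f_i\ge0 . \tag{2}
$$
*In particular, $b$ is the mean of $D$ over $B$. If $b>0$ and both $v+m$ and $v-m$ are monotone, then*
$$
\Big|\sum_{i\in B}(w_i-1)m_i\Big|\le\frac1b\sum_{i\in B}(b-D_i)v_i . \tag{3}
$$

*Proof.* The vector $\hat p+sf1_B$ is monotone for small $s>0$. So the right derivative of its squared error at $s=0$ is nonnegative, which is (2). Taking $f=\pm1$ identifies $b$. Taking $f=v\pm m$ gives (3), since $w_i-1=(D_i-b)/b$ on $B$. ∎

Relabel the sample, using only the covariates, so that $X_1\le\dots\le X_n$. Given the covariates, the $D_i$ are independent Bernoulli$(p_i)$. Put $m_i=\mu_1(X_i)$ and $\varepsilon_i=Y_i(1)-m_i$. Then
$$
n\{\hat\mu_1-\mathbb P_n\varphi(\mu_1)\}=\sum_i(w_i-1)m_i+\sum_i\Big(w_i-\frac{D_i}{p_i}\Big)\varepsilon_i . \tag{4}
$$
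We show that both sums are $o_p(\sqrt n)$.

**Step 1: the main estimate.** Define
$$
A=\sum_i(\hat p_i-D_i)p_i,\qquad Q=\sum_i(\hat p_i-p_i)^2,\qquad \lambda=\max_I\frac{|\sum_{i\in I}(D_i-p_i)|}{\sqrt{|I|}},
$$
where $I$ ranges over the nonempty intervals in $\{1,\dots,n\}$. By Lemma 2, $A\ge0$ and $\sum_i(D_i-\hat p_i)\hat p_i=0$. Therefore
$$
A+Q=\sum_i(D_i-p_i)(\hat p_i-p_i)=\int_0^1\sum_i(D_i-p_i)\big(1\{\hat p_i>t\}-1\{p_i>t\}\big)\,dt .
$$

Both $\{i:\hat p_i>t\}$ and $\{i:p_i>t\}$ are terminal segments of $\{1,\dots,n\}$. The difference of their indicators is thus $\pm1_{I_t}$ for a possibly empty interval $I_t$. Also $\int_0^1|I_t|\,dt=\sum_i|\hat p_i-p_i|$. Applying Cauchy–Schwarz twice,
$$
A+Q\le\lambda\int_0^1\sqrt{|I_t|}\,dt\le\lambda\Big(\sum_i|\hat p_i-p_i|\Big)^{1/2}\le\lambda(nQ)^{1/4}.
$$
Since $Q\le A+Q$, this gives $A+Q\le\lambda^{4/3}n^{1/3}$.

Hoeffding's inequality and a union bound over at most $n^2$ intervals give $\Pr(\lambda^2>2\log n)\le2n^{-2}$. Hence
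$$
A+Q=O_p\big(n^{1/3}\log^{2/3}n\big)=o_p(\sqrt n). \tag{5}
$$

**Step 2: the weights.** Let $S_k=D_1+\dots+D_k$ and
$$
W=\max_{k\le n}\frac{k}{\max(S_k,1)}.
$$
Since $p_i\ge c$, we can couple the $D_i$ to dominate an i.i.d. Bernoulli$(c)$ sequence. For that sequence, the corresponding supremum over all $k\ge1$ is almost surely finite by the strong law. Thus $W=O_p(1)$.

If a block of level $b$ ends at $k$, then $S_k=\hat p_1+\dots+\hat p_k\le kb$. There are two cases.

- If $b>0$, then $S_k\ge1$, so $1/b\le W$.
- If $b=0$, then $S_k=0$, so the block has $k\le W$ elements.

**Step 3: the two sums in (4).** By (L$_1$), $\mu_1$ is bounded and the vectors $Lp\pm m$ are monotone. Apply (3) with $v=Lp$ to the blocks of positive level, and bound the zero block by its size. This gives
$$
\Big|\sum_i(w_i-1)m_i\Big|\le W\big(LA+\sup|\mu_1|\big)=o_p(\sqrt n).
$$

Given all the $(X_i,D_i)$, the $\varepsilon_i$ are independent and centered, with variances $s_i=\sigma_1^2(X_i)$. Step 2 gives $|w_i-D_i/p_i|\le(W/c)|\hat p_i-p_i|$. So the second sum in (4) has conditional mean zero and conditional variance at most
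$$
\frac{W^2}{c^2}\sum_i(\hat p_i-p_i)^2s_i\le\frac{W^2}{c^2}\Big(\sqrt n\,Q+\sum_is_i1\{s_i>\sqrt n\}\Big)=o_p(n).
$$
Here the last sum has expectation $o(n)$, because $\mathbb E\sigma_1^2(X)<\infty$. Conditional Chebyshev now proves the expansion in (a).

**Step 4: matching.** The isotonic fit of $1-D$ on $-X$ is $1-\hat p$. So under (L$_0$), part (a) applied to these reflected data gives
$$
\hat\mu_0=\mathbb P_n\Big[\mu_0+\frac{1-D}{1-p}(Y-\mu_0)\Big]+o_p(n^{-1/2}).
$$
By (1),
$$
(\mathbb P_nD)(\hat\tau-\tau)=\mathbb P_n\psi(\mu_0)+o_p(n^{-1/2}).
$$

Conditioning on $(X,D)$ shows that $\varphi(\mu_1)$ has mean $\mathbb EY(1)$ and variance $\sigma_\mu^2$. Likewise $\psi(\mu_0)$ has mean $0$ and variance $\eta^2\sigma_\tau^2$. The central limit theorem and $\mathbb P_nD\to\eta$ finish both parts. ∎

## 3. An estimated index

Now let $X$ range over a bounded set $\mathcal X\subset\mathbb R^d$, and let $\beta$ and its estimator $\hat\beta$ lie in a bounded set $\mathcal B$. Put
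$$
U=X^\top\beta,\qquad Z=X^\top\hat\beta,\qquad \delta=\|\hat\beta-\beta\|.
$$
As in [6], assume $p=\pi(U)$, where $\pi:J\to[c,1-c]$ is nondecreasing and $C^2$. Here $J$ is a compact interval containing $x^\top\gamma$ for all $x\in\mathcal X$ and $\gamma\in\mathcal B$.

Let $\mu_j^*(u;\gamma)=\mathbb E\{Y(j)\mid X^\top\gamma=u\}$ and $m_j=\mu_j^*(\cdot\,;\beta)$. We use three conditions.

- **(H1)** $\mu_j^*$ has a Lipschitz version on $J\times\mathcal B$.
- **(H2)** $m_j$ is constant on every interval on which $\pi$ is constant. This is automatic if $\pi$ is strictly increasing.
- **(H3)** $\mathbb E\big[Y(j)^2\log^2(2+|Y(j)|)\big]<\infty$.

**Theorem 3.** *Let $\hat\beta$ be any estimator with $\delta=o_p(n^{-1/4})$. If* (H1)–(H3) *hold for $j=1$, then*
$$
\hat\mu_1=\mathbb P_n\varphi(m_1(U))-B_1(\hat\beta-\beta)+o_p(n^{-1/2}),\qquad B_1=\mathbb E\Big[\frac{\pi'(U)}{p}\{\mu_1(X)-m_1(U)\}X^\top\Big].
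$$
*If they hold for $j=0$, then*
$$
\eta(\hat\tau-\tau)=\mathbb P_n\psi(m_0(U))-B_2(\hat\beta-\beta)+o_p(n^{-1/2}),\qquad B_2=\mathbb E\Big[\frac{\pi'(U)}{1-p}\{\mu_0(X)-m_0(U)\}X^\top\Big].
$$
*If moreover $\mu_j(X)$ is a function of $U$, the corresponding term in $\hat\beta-\beta$ vanishes. That estimator is then asymptotically normal with the efficient variance $\sigma_\mu^2$ or $\sigma_\tau^2$.*

After collecting terms, these are the conclusions of Theorems 3 and 4 of [6], with two corrections: the sign before $B_1$, and the variance formula in their Theorem 3(2). Our rate condition on $\hat\beta$ is weaker than theirs.

Conditions (H1)–(H3), however, go beyond their printed hypotheses. In place of (H1), they assume continuity and assert that a Lipschitz bound follows by compactness. It does not, so we assume it, and we claim nothing under continuity alone. Section 4 shows that neither (H2) nor (H3) can be omitted.

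### One standard tool

Let $P$ integrate over a new observation, with all estimates held fixed. Let $\xi$ be a fixed square-integrable function of one observation. Let $h_n,h_n'$ be random functions, each of the form $f(x^\top\gamma)$, where the supremum norm and total variation of $f$ are bounded by a fixed constant. Then
$$
\begin{aligned}
(\mathbb P_n-P)\,\xi h_n&=O_p(n^{-1/2}),\\
(\mathbb P_n-P)\,\xi(h_n-h_n')&=o_p(n^{-1/2})\quad\text{if }P(h_n-h_n')^2=o_p(1).
\end{aligned}\tag{6}
$$

This follows from the classical central limit theorem for half-spaces. The functions $\xi1_H$, with $H$ a half-space, form a VC class with square-integrable envelope, and hence a Donsker class [13, §§2.5–2.6]. The Donsker property passes to symmetric convex hulls and their dominated pointwise limits [13, Theorems 2.10.2–2.10.3]. Up to a constant factor, these contain all our $\xi f(x^\top\gamma)$. The two statements in (6) are then tightness and asymptotic equicontinuity. For the second, truncating $\xi$ shows that $P\xi^2(h_n-h_n')^2=o_p(1)$.

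### Proof of Theorem 3

Write $m=m_1$ and $q=\pi(Z)$, and let $C$ denote constants. Extend $\hat\pi$ to a nondecreasing $[0,1]$-valued function, and put $\hat p=\hat\pi(Z)$. Note that
$$
|p-q|+|m(U)-m(Z)|\le C\delta,\qquad \delta^2=o_p(n^{-1/2}).
$$

**Step 1: the main estimate.** For nondecreasing $G$, Lemma 2 gives
$$
0\le A_G:=\mathbb P_n(\hat p-D)G(q)=\mathbb P_n(D-p)\{G(\hat p)-G(q)\}+\mathbb P_n(p-\hat p)\{G(\hat p)-G(q)\}. \tag{7}
$$
The first integrand on the right has $P$-mean zero.

First take $G(t)=t$. By (6) and (7), $\mathbb P_n(\hat p-p)(\hat p-q)\le O_p(n^{-1/2})$. Since $2(\hat p-p)(\hat p-q)=(\hat p-p)^2+(\hat p-q)^2-(p-q)^2$, we obtain
$$
\mathbb P_n(\hat p-p)^2+\mathbb P_n(\hat p-q)^2=O_p(n^{-1/2}),\qquad P(\hat p-q)^2=O_p(n^{-1/2}). \tag{8}
$$
The second bound follows from the first by (6), because $(\hat\pi-\pi)^2$ has uniformly bounded variation.

Next let $V(u)=\int_{\min J}^u|m'|$. Then $V$ is Lipschitz and $V\pm m$ are nondecreasing. By (H2), $V=G\circ\pi$ for a nondecreasing $G$ on $\pi(J)$. This $G$ is continuous because its image is the interval $V(J)$. Extend it by constants to $[0,1]$.

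For this $G$, the first term on the right of (7) is $o_p(n^{-1/2})$, by (6), (8) and uniform continuity. The integrand of the second term is nonpositive unless $\hat p$ lies between $p$ and $q$. In that case it is at most $|p-q|\,|V(U)-V(Z)|\le C\delta^2$. Therefore
$$
A_G=\mathbb P_n(\hat p-D)V(Z)=o_p(n^{-1/2}). \tag{9}
$$

**Step 2: the weights.** The set $\Lambda=\{i:\hat p_i<c/2\}$ is a union of blocks, so $\sum_{i\in\Lambda}(p_i-D_i)\ge c|\Lambda|/2$. It is also cut out of the sample by a half-space. There are at most $(n+1)^{d+1}$ such subsets, by Sauer's lemma. Hoeffding's inequality, given the covariates, yields
$$
\Pr(|\Lambda|\ge k)\le(n+1)^{d+1}e^{-c^2k/2}.
$$
Thus $|\Lambda|=O_p(\log n)$.

By (H3) and a union bound, $\max_i|Y_i(1)|=o_p(\sqrt n/\log n)$. Put $a=1/\max(\hat p,c/2)$. Then $0\le D_ia_i\le w_i$, with $D_ia_i=w_i$ outside $\Lambda$, and $\sum_{i\in\Lambda}w_i\le|\Lambda|$. Hence
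$$
|\hat\mu_1-\mathbb P_nDaY|\le n^{-1}|\Lambda|\max_i|Y_i(1)|=o_p(n^{-1/2}).
$$

**Step 3: the expansion.** With $R=Y-m(U)$,
$$
\mathbb P_nDaY=\mathbb P_n\{m(U)+DR/q\}+T_1+T_2+T_3+T_4,
$$
where
$$
\begin{aligned}
T_1&=\mathbb P_n(Da-1)m(Z), & T_2&=\mathbb P_nD(a-1/p)\{m(U)-m(Z)\},\\
T_3&=\mathbb P_n(D/p-1)\{m(U)-m(Z)\}, & T_4&=\mathbb P_nDR\,(a-1/q).
\end{aligned}
$$
Each of these four terms is $o_p(n^{-1/2})$.

1. Inequality (3) with $v=V(Z)$ gives $|T_1|\le(2/c)A_G+C|\Lambda|/n$. Now use (9).
2. By (8), $|T_2|\le C\delta\,\mathbb P_n|\hat p-p|=O_p(\delta n^{-1/4})$.
3. The integrand of $T_3$ has $P$-mean zero, and (6) applies.
4. Put $h=a-1/q$, a function of $Z$ with $|h|\le C|\hat p-q|$. Put $r=\mu_1(X)-m(U)$, so that $\mathbb E(DR\mid X)=pr$. By (6) and (8), $T_4=P(prh)+o_p(n^{-1/2})$. With $\hat\beta$ held fixed, (H1) gives
$$
|\mathbb E(r\mid Z)|=\big|\mathbb E\{\mu_1^*(Z;\hat\beta)-\mu_1^*(U;\beta)\mid Z\}\big|\le C\delta .
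$$
Since $r$ is square integrable,
$$
|P(prh)|\le|P\{(p-q)rh\}|+|P\{qh\,\mathbb E(r\mid Z)\}|\le C\delta(Ph^2)^{1/2}=O_p(\delta n^{-1/4}).
$$

Finally, Taylor's theorem gives, uniformly in $X$,
$$
\frac1q=\frac1p-\frac{\pi'(U)}{p^2}X^\top(\hat\beta-\beta)+O(\delta^2).
$$
Also $\mathbb P_n\{DR\,\pi'(U)X^\top/p^2\}=B_1+O_p(n^{-1/2})$. This proves the expansion of $\hat\mu_1$.

**Step 4: matching.** Apply that expansion to $(-X,1-D)$, with link $u\mapsto1-\pi(-u)$. The coefficient $B_1$ becomes $-B_2$, so
$$
\hat\mu_0=\mathbb P_n\Big[m_0(U)+\frac{1-D}{1-p}\{Y-m_0(U)\}\Big]+B_2(\hat\beta-\beta)+o_p(n^{-1/2}).
$$
Substitute this in (1), and use $\mathbb E\psi(m_0(U))=0$ and $\mathbb P_nD=\eta+O_p(n^{-1/2})$. This gives the expansion of $\hat\tau$.

If $\mu_j(X)$ is a function of $U$, then $\mu_j(X)=m_j(U)$, and the last assertion follows as in Theorem 1. ∎

## 4. Why (H2) and (H3) cannot be omitted

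In both examples $\mathcal X=[0,1]^2$, $\beta=(1,0)^\top$, $\mathcal B$ is a small ball around $\beta$, and $Y(0)=0$. The link $\pi$ is smooth and nondecreasing, with values in $[1/4,3/4]$.

**Example 1: a flat stretch of the link.** Let $X$ be uniform, $\hat\beta=\beta$ and $Y(1)=U$, and let $\pi=1/2$ on $[0,1/2]$. Then (H1), (H3) and the printed hypotheses of [6, Theorem 3] hold. The claimed expansion says that $\sum_i(1-w_i)U_i=o_p(\sqrt n)$.

Choose a nonzero 1-Lipschitz function $f$ with integral zero that is nonnegative on $[0,1/4]$, nonpositive on $[1/4,1/2]$, and zero elsewhere. Put $b=\hat\pi(1/4)\in[0,1]$. Apply (2) to $U$, then to $U+f(U)$, and then use monotonicity of $\hat\pi$:
$$
\sum_i(1-w_i)U_i\ge\sum_i(\hat p_i-D_i)U_i\ge\sum_i(D_i-\hat p_i)f(U_i)\ge\sum_i(D_i-b)f(U_i).
$$
The last sum is at least the minimum of $\sum_iD_if(U_i)$ and $\sum_i(D_i-1)f(U_i)$. Divided by $\sqrt n$, these two sums converge jointly to independent, centered, nondegenerate normals. Their minimum therefore exceeds $\sqrt n$ with positive limiting probability, and the expansion fails. Flat stretches have a similar effect for monotone densities [2].

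**Example 2: only two moments.** Let $\pi'>0$. For $k\ge2$ put $s_k=2^{-k}$. At stage $k$ we choose a large integer $M_k$, and then a much larger integer $n_k$. Put $t_j=j/(M_k+1)$ for $1\le j\le M_k$.

Spread mass $1/n_k$ uniformly on each of the following cells:

- a square $H_k$ inside $\{s_k<x_1<1.2s_k\}$;
- for each $j$, a rectangle $C_{kj}$ with sides $n_k^{-2/3}\times n_k^{-1/6}$, centered at $(1.5s_k+n_k^{-1/2}t_j^2,\ t_j)$.

Spread the remaining mass over the unit square. If $n_k$ grows fast enough, this can be done so that $X$ has a bounded density and $\{x_1\le2s_k\}$ has mass $o(1/n_k)$ outside the stage-$k$ cells.

Let $Y(1)=\pm\sqrt{n_k}/k$ on $H_k$, with an independent fair sign, and let $Y(1)=0$ elsewhere. Then $\mathbb EY(1)^2=\sum_k k^{-2}<\infty$. Since $\mu_1=0$, conditions (H1) and (H2) hold, and the expansion would give $\sqrt n\,\hat\mu_1=O_p(1)$.

Take $n=n_k$. For fixed $M_k$ and $n_k\to\infty$, the treated and control counts in the stage-$k$ cells converge to independent Poisson variables with means in $[1/4,3/4]$. So we can choose $M_k$ and then $n_k$ such that the following hold together, with probability bounded away from zero as $k\to\infty$:

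- $H_k$ contains exactly one unit, which is treated;
- some $C_{kj}$ contains at least $k^2$ controls and no treated unit;
- no unit with $x_1\le2s_k$ lies outside the stage-$k$ cells.

On this event let $\hat\beta$ be the unit vector along $\gamma=(1,-2n^{-1/2}t_j)^\top$, for the first such $j$. In all other cases let $\hat\beta=\beta$. Then $\delta\le2n^{-1/2}$. On $C_{kl}$,
$$
x^\top\gamma=1.5s_k+n^{-1/2}\{(t_l-t_j)^2-t_j^2\}+O(n^{-2/3}).
$$
Thus, for $n_k$ large, the sample ordered by $Z$ begins with the treated unit in $H_k$, followed by at least $k^2$ controls.

Sum (2) over all blocks, with $f$ equal to minus the indicator of the first $k^2+1$ units. This gives $(k^2+1)\hat p_1\le1$. The first unit therefore contributes more than $k$ in absolute value to $\sqrt n\,\hat\mu_1$. Its sign is independent of everything else, so $\Pr(|\sqrt{n_k}\,\hat\mu_1|\ge k)$ is bounded away from zero. The expansion fails.

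## References

1. R. E. Barlow, D. J. Bartholomew, J. M. Bremner and H. D. Brunk. *Statistical Inference under Order Restrictions*. Wiley, 1972.
2. B. K. Beare and Z. Fang. Weak convergence of the least concave majorant of estimators for a concave distribution function. *Electron. J. Statist.* 11, 2017.
3. P. Groeneboom and J. A. Wellner. *Information Bounds and Nonparametric Maximum Likelihood Estimation*. Birkhäuser, 1992.
4. J. Hahn. On the role of the propensity score in efficient semiparametric estimation of average treatment effects. *Econometrica* 66, 1998.
5. J. Huang and J. A. Wellner. Asymptotic normality of the NPMLE of linear functionals for interval censored data, case 1. *Statist. Neerlandica* 49, 1995.
6. Y. Liu and J. Qin. Tuning-parameter-free optimal propensity score matching approach for causal inference. arXiv:2205.13200, 2022. All numbering and comments above refer to this version.
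7. R. Mukherjee and B. Sen. On efficiency of the plug-in principle for estimating smooth integrated functionals of a nonincreasing density. arXiv:1808.07915.
8. R. Nickl. Donsker-type theorems for nonparametric maximum likelihood estimators. *Probab. Theory Related Fields* 138, 2007.
9. J. Qin, T. Yu, P. Li, H. Liu and B. Chen. Using a monotone single-index model to stabilize the propensity score in missing data problems and causal inference. *Statist. Med.* 38, 2019.
10. J. Söhl. Uniform central limit theorems for the Grenander estimator. *Electron. J. Statist.* 9, 2015.
11. L. van der Laan, A. Luedtke and M. Carone. Doubly robust inference via calibration. arXiv:2411.02771.
12. L. van der Laan, Z. Lin, M. Carone and A. Luedtke. Stabilized inverse probability weighting via isotonic calibration. arXiv:2411.06342.
13. A. W. van der Vaart and J. A. Wellner. *Weak Convergence and Empirical Processes*. Springer, 1996.
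14. M. Xu. Learning on semiparametric models with monotone functions. Working paper, London School of Economics, 2020.
15. M. Xu and T. Otsu. Isotonic propensity score matching. *Econometric Theory*, 2025. doi:10.1017/S0266466625100133.
16. C.-H. Zhang. Risk bounds in isotonic regression. *Ann. Statist.* 30, 2002.
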